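\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\mathrm{Diff}(\mathbb{C}^{n},0)}
\newcommand{\Diffone}{\mathrm{Diff}_{1}(\mathbb{C}^{n},0)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\ad}{ad}

\newtheorem{teol}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[A short proof of recurrence]{A short proof of recurrence for groups of local biholomorphisms}
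\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class. Primary: 37F75, 20F16; Secondary: 17B66, 32H50}
\maketitle

\section*{Abstract}
We give a short proof of Rib\'on's non-discreteness theorem for groups of local
biholomorphisms of $\C^n$. We also derive from it his theorem that every non-virtually
solvable group of local biholomorphisms has a recurrent orbit. We iterate commutators,
conjugating them at each step by all words of a bounded length. A dimension count shows that
the process never becomes trivial. It replaces both the structure theory of solvable Lie
algebras of vector fields and the Tits alternative.

\section{Introduction}
A group of transformations that is generated by elements close to the identity, and is far
from being commutative, is expected to be non-discrete. Zassenhaus proved a result of this
type for Lie groups, and Ghys \cite{Ghys} for real analytic diffeomorphisms of compact
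manifolds. Here we deal with the group $\Diff$ of germs of biholomorphisms fixing the origin
of $\C^n$. Recurrence for its subgroups follows from the work of Shcherbakov \cite{Sh} and
Nakai \cite{Nakai} if $n=1$. It was established by Rebelo and Reis \cite{RR} for $n=2$, and by
Rib\'on \cite{Rib} in every dimension. The general case has recently been applied to the
stability of holomorphic foliations \cite{Rib26}.

Our goal is a simpler proof of the main theorem of \cite{Rib}.

\begin{teol}[Rib\'on]
\label{teo:rec}
Suppose that a subgroup $G$ of $\Diff$ satisfies one of these conditions:
\begin{enumerate}
\item $G$ is unipotent and non-solvable.
\item $G$ is non-virtually solvable and has no hyperbolic elements.
\item The Lie group $\overline{(j^1G)}_0$ is non-solvable.
\item $j^1G$ is not virtually reducible and $\overline{(j^1G)}_0\not\subset\C^*\Id$.
\item $j^1G$ is not virtually reducible and the image of $\overline{j^1G}$ in
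$\mathrm{PGL}(n,\C)$ is non-discrete.
\end{enumerate}
Then $G$ has a finite subset $S$ with the following property. Every pseudogroup $\cP$
representing $\langle S\rangle$ contains maps $f_k\neq\Id$, $k\geq1$, that are defined on a
common connected open neighborhood $V$ of $0$ and converge to $\Id$ uniformly on $V$. In
particular, the points of $V$ outside a countable union of proper analytic subsets are
recurrent for $\cP$.
\end{teol}

In this statement $j^1G=\{D_0g:g\in G\}$ is the group of linear parts, the bar is the closure
in the usual topology of $\GL(n,\C)$, and the subindex $0$ indicates the connected component
of $\Id$. The group $G$ is \emph{unipotent} if all its linear parts are, and a germ is
\emph{hyperbolic} if its linear part has some eigenvalue off the unit circle. Pseudogroups
are discussed in Section~\ref{sec:pre}.

For completeness we also prove the second theorem of \cite{Rib}. It says that a group with
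discrete orbits is virtually solvable.

\begin{teol}[Rib\'on]
\label{teo:orb}
Every pseudogroup representing a non-virtually solvable subgroup of $\Diff$ has a recurrent
point.
\end{teol}

\subsection{Conjugated commutators}
As in \cite{Ghys,RR,Rib}, the maps $f_k$ come from iterated commutators. Their convergence is
an easy estimate, and the problem is to keep them different from $\Id$. Under Condition (1)
this is achieved in \cite{Rib} by proving that $p$-pseudo-solvable unipotent groups are
solvable for large $p$. That proof refines the structure theorem of \cite{MR} for solvable
Lie algebras of formal vector fields, and follows a list of invariants along chains of such
algebras. Under the other conditions, free subgroups are obtained from the Tits alternative
\cite{Tits} and from theorems of Breuillard and Gelander \cite{BG1,BG2}.

We change the iteration. A finite symmetric set $S$ is replaced with the set $S'$ of all
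elements $w[s,t]w^{-1}$, where $s,t\in S$ and $w$ is a word in $S$ of length at most $N$. The
number $N$ depends only on $n$, so the estimate survives (Section~\ref{sec:com}). If there were
no bound on $w$, these elements would generate the derived group of $\langle S\rangle$. The
bound does no harm because an increasing chain of subspaces of an $N$-dimensional space has
two equal consecutive terms among the first $N+2$. For germs tangent to the identity, the
subspaces are spanned by jets of infinitesimal generators, over the field of formal
meromorphic functions (Section~\ref{sec:uni}). In the remaining cases they are spanned by
logarithms of linear parts in a simple Lie algebra (Section~\ref{sec:lin}). These two
arguments are the contribution of this paper. The only results that we quote are the textbook
facts listed in Section~\ref{sec:pre}.

Several ideas are borrowed. The estimate is a variant of those of Ghys \cite{Ghys} and Loray
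and Rebelo \cite{LR}. Enlarging solvable Lie algebras so that a chain of them stalls, and
deducing an invariance property, is Rib\'on's idea; our enlargement is a different one,
defined by a linear Lie equation in the sense of \cite{KS}. Lemma~\ref{lem:length} is a crude
form of a result of \cite{MR,MP}. The use of words of bounded length is akin to the escape from
subvarieties of \cite{EMO}, and the use of logarithms of small elements to the arguments of
\cite{Kur,BG1}. Finally, the rescaling of blocks in Section~\ref{sec:comp}, the reductions in
Sections~\ref{sec:nohyp} and \ref{sec:irr}, and the plan of Section~\ref{sec:hyp} are adapted
from \cite{Rib}, which in the last case builds on \cite{RR}.

\section{Preliminaries and notations}
\label{sec:pre}
Throughout the paper we fix the constants
\[ d=n(n^2+1),\qquad N=n\binom{n+d}{n}. \]
Notice that $N\geq n(n+d)>2n^2$. We write $\B_r$ for the open Euclidean ball of center $0$ and
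radius $r$ in $\C^n$, and $\|\cdot\|$ for the operator norm.

\subsection{Groups and Lie algebras}
We set $[f,g]=fgf^{-1}g^{-1}$. The derived series of a group or a Lie algebra $G$ is denoted by
$G=G^{(0)}\supset G^{(1)}\supset\cdots$. A subset $S$ of a group is \emph{symmetric} if
$S=S^{-1}$. A group has a property \emph{virtually} if some finite index subgroup has it. The
group of germs tangent to the identity is denoted by $\Diffone$.

\subsection{Linear groups}
We use the following classical facts about a subgroup $H$ of $\GL(m,\C)$; see
\cite{Borel,Var,Weh}.
\begin{enumerate}
\item[(A)] Let $Z$ be the Zariski closure of $H$. The identity component $Z_0$ has finite
index in $Z$ and $H\cap Z_0$ is Zariski dense in it. The Zariski closure of $H^{(k)}$ is
$Z^{(k)}$. If $Z$ is connected, then it is an irreducible variety, every finite index subgroup
of $H$ is Zariski dense in $Z$, and $Z^{(k)}$ is connected with Lie algebra
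$\mathrm{Lie}(Z)^{(k)}$.
\item[(B)] If $\fh$ is a complex Lie algebra of strictly upper triangular matrices, then
$\exp\fh$ is a connected algebraic group with Lie algebra $\fh$. The logarithm of a unipotent
automorphism of a finite dimensional $\C$-algebra is a derivation.
\item[(C)] If $H$ is unipotent, it is triangularizable (Kolchin). If $H$ is irreducible, it
spans the algebra of $m\times m$ matrices (Burnside). If $H$ is closed, it is an embedded real
Lie subgroup (Cartan). If $H$ is a connected solvable Lie group, its elements have a common
eigenvector (Lie).
\end{enumerate}

\subsection{Pseudogroups}
A \emph{pseudogroup} $\cP$ is a family of biholomorphisms between open subsets of $\C^n$ that
is closed under composition (where defined), inversion and restriction. A point $q$ is
\emph{recurrent} if it is an accumulation point of its orbit $\{f(q):f\in\cP\}$. We say that
$\cP$ \emph{represents} a subgroup $G$ of $\Diff$ if each element of $G$ is the germ at $0$ of
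an element of $\cP$. This asks less than the definition in \cite{Rib}, so our statements cover
all the pseudogroups considered there. A pseudogroup that represents $G$ represents all its
subgroups.

\begin{defi}
A subgroup of $\Diff$ has \emph{property (R)} if it satisfies the conclusion of
Theorem~\ref{teo:rec}.
\end{defi}

This property is invariant under linear changes of coordinates, and a group has it as soon as
one of its subgroups does.

\section{The commutator estimate}
\label{sec:com}
In this section we introduce the iteration and show that it converges to the identity on a
fixed ball.

\begin{defi}
Given a finite symmetric subset $S$ of $\Diff$ and $i\geq0$, let $T_i(S)$ be the set of
elements $w[s,t]w^{-1}$, where $s,t\in S$ and $w$ is a product of at most $i$ elements of $S$.
We put
\[ S'=T_N(S),\qquad S_0=S,\qquad S_{k+1}=(S_k)'. \]
\end{defi}

All these sets are finite and symmetric. The sets $T_i(S)$ increase with $i$, their union
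generates $\langle S\rangle^{(1)}$, and
\begin{equation}
\label{equ:conj}
s\,T_i(S)\,s^{-1}\subset T_{i+1}(S)\qquad\text{for } s\in S.
\end{equation}
We set $\ell=2N+4$ and $\epsilon_0=1/(20\ell^2)$.

\begin{pro}
\label{pro:est}
Let $0<\epsilon\leq\epsilon_0$. Let $S\subset\Diff$ be finite and symmetric, with
$\|D_0s-\Id\|<\epsilon$ for $s\in S$, and let $\cP$ represent $\langle S\rangle$. Then there is
$r>0$ such that, for all $k\geq0$, every $f\in S_k$ has a representative in $\cP$ defined on
$\B_{r/2}$ and satisfying $|f-\Id|\leq2^{-k}\epsilon r$ there. In particular
$\|D_0f-\Id\|\leq2\epsilon$.
\end{pro}

\begin{proof}
Call a set of germs \emph{$(R,\eta)$-small} if each of them has a representative in $\cP$ that
is defined on $\B_R$ and moves points by at most $\eta$. We claim that if a finite symmetric
set $S$ is $(R,\eta)$-small and $5\ell^2\eta<R$, then $S'$ is $(R-5\ell^2\eta,\eta/2)$-small.

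Put $u_s=s-\Id$ for $s\in S$. By Cauchy's estimate, $u_s$ is $1/(4\ell^2)$-Lipschitz on
$\B_{R-4\ell^2\eta}$. Take $z\in\B_{R-5\ell^2\eta}$ and apply to it, one after another, at most
$\ell$ elements of $S$. The successive points are within $\ell\eta$ of $z$, so they stay in
$\B_{R-4\ell^2\eta}$. Hence the composition is defined at $z$, and each letter $s$ displaces
the current point by $u_s(z)$ up to an error of at most $\eta/(4\ell)$. The word $s^{-1}s$ is
the identity by analytic continuation, and this gives
$|u_s(z)+u_{s^{-1}}(z)|\leq\eta/(4\ell)$. Now a word $w[s,t]w^{-1}$ defining an element of $S'$
has at most $\ell$ letters, and they can be matched in mutually inverse pairs. So it moves $z$
by at most $\eta/4+\eta/8$. The claim follows.

The given set $S$ is $(r,\epsilon r)$-small for small $r>0$. We apply the claim repeatedly; the
total loss of radius is $5\ell^2\epsilon r\sum_{k\geq0}2^{-k}\leq r/2$. The last assertion is
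Cauchy's estimate at the origin.
\end{proof}

\begin{cor}
\label{cor:crit}
Let $S$ be a finite symmetric subset of a subgroup $G$ of $\Diff$ with
$\|D_0s-\Id\|<\epsilon_0$ for $s\in S$. If every $S_k$ contains an element $f_k\neq\Id$, then
$G$ has property (R).
\end{cor}

\begin{proof}
Given $\cP$, take $V=\B_{r/2}$ and the representatives of the $f_k$ provided by
Proposition~\ref{pro:est}. The fixed points of $f_k$ form a proper analytic subset of $V$, and
a point of $V$ that is fixed by no $f_k$ is recurrent.
\end{proof}

\section{Unipotent groups}
\label{sec:uni}
We show that, inside $\Diffone$, passing from $S$ to $S'$ preserves non-solvability
(Proposition~\ref{pro:key}). This settles Case (1) of Theorem~\ref{teo:rec}.

\subsection{Formal vector fields}
Let $\hat{\mathcal O}=\C[[x_1,\ldots,x_n]]$, with maximal ideal $\fm$ and field of fractions
$K$. We denote by $\fX$ the set of vector fields $\sum_iX_i\,\partial/\partial x_i$ with
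$X_i\in K$. It is a vector space of dimension $n$ over $K$ and a Lie algebra over $\C$. Its
Lie subalgebras are always understood to be over $\C$.

A germ $g\in\Diff$ acts on $\hat{\mathcal O}$ and on $K$ by $h\mapsto h\circ g^{-1}$.
Conjugation by this operator is the push-forward $g_*$, an automorphism of the Lie algebra
$\fX$. If $g\in\Diffone$ then the operator $g-1$ sends $\fm^k$ into $\fm^{k+1}$ for all $k$.
Thus $\log g=\sum_{k\geq1}(-1)^{k+1}(g-1)^k/k$ is well defined, and by (B) it is a derivation
of $\hat{\mathcal O}$, that is, a formal vector field. We have
$\log(fgf^{-1})=f_*\log g$. For $T\subset\Diffone$ we denote by $\fg(T)$ the Lie subalgebra of
$\fX$ generated by $\log T$.

\begin{lem}
\label{lem:log}
Let $T\subset\Diffone$ and $k\geq0$. Then $\langle T\rangle^{(k)}=\{\Id\}$ if and only if
$\fg(T)^{(k)}=0$.
\end{lem}

\begin{proof}
Both conditions can be tested on the quotients $\hat{\mathcal O}/\fm^m$. Fix $m$, and let $H$
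and $\fh$ be the images of $\langle T\rangle$ and $\fg(T)$ in the endomorphisms of
$\hat{\mathcal O}/\fm^m$. The algebra $\fh$ is strictly triangular in a monomial basis, so by
(B) the Zariski closure $Z$ of $H$ is contained in $\exp\fh$. For $g\in T$, the polynomial
curve $t\mapsto\exp(t\log g)$ lies in $Z$ for $t\in\mathbb Z$ and hence for $t\in\C$. Therefore
$\mathrm{Lie}(Z)\supset\fh$ and $Z=\exp\fh$. By (A), $H^{(k)}$ is trivial if and only if
$\fh^{(k)}$ is.
\end{proof}

\subsection{Derived length}
The next lemma holds with $2n$ in place of $d$ \cite{MR,MP}. Any bound suffices for us, which
allows a shortened version of the known argument.

\begin{lem}
\label{lem:length}
Every solvable Lie subalgebra $\fg$ of $\fX$ satisfies $\fg^{(d)}=0$.
\end{lem}

\begin{proof}
Let $D_i$ be the $K$-span of $\fg^{(i)}$. The rule $[X,hY]=X(h)Y+h[X,Y]$ gives
$[\fg,D_i]\subset D_i$. Since $\dim_KD_0\leq n$, it suffices to prove that $D_i\neq0$ implies
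$D_{i+n^2+1}\neq D_i$.

Let $k\geq i$ be the last index with $D_k=D_i$. The algebra $\fg$ acts on $D_k/D_{k+1}$ by the
bracket. Let $E$ be the set of classes that are killed by $\fg^{(k)}$; it is $\fg$-invariant
because $\fg^{(k)}$ is an ideal. The classes of the elements of $\fg^{(k)}$ lie in $E$, so $E$
contains a $K$-basis $e_1,\ldots,e_m$ of $D_k/D_{k+1}$. An element $X\in\fg^{(k)}$ sends
$\sum h_ae_a$ to $\sum X(h_a)e_a$. Hence $E=Fe_1\oplus\cdots\oplus Fe_m$, where $F$ is the
field $\{h\in K:X(h)=0\text{ for all }X\in D_k\}$.

As $\fg^{(i)}\subset D_k$, the action of $\fg^{(i)}$ on $E$ is $F$-linear. Its image spans a
solvable Lie algebra over $F$ of dimension at most $n^2$, whose derived length is thus at most
$n^2$. So $\fh=\fg^{(i+n^2)}$ kills $E$. In particular $[\fh,\fg^{(k)}]\subset D_{k+1}$, which
means that the classes of the elements of $\fh$ lie in $E$. They are then killed by $\fh$,
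that is, $[\fh,\fh]\subset D_{k+1}$. We obtain $D_{i+n^2+1}\subset D_{k+1}\subsetneq D_i$.
\end{proof}

\subsection{The envelope of a Lie algebra}
For $Y=\sum_iY_i\,\partial/\partial x_i\in\fX$ we consider the vector
\[ \jet Y=(\partial^\alpha Y_i)_{1\leq i\leq n,\ |\alpha|\leq d}\in K^N. \]
The derivatives are not evaluated at the origin; they are elements of $K$.

\begin{defi}
Let $\fg$ be a Lie subalgebra of $\fX$. We denote by $\cJ(\fg)\subset K^N$ the $K$-span of
$\{\jet Y:Y\in\fg\}$. The \emph{envelope} of $\fg$ is the complex vector space
\[ \tilde\fg=\{Y\in\fX:\jet Y\in\cJ(\fg)\}\supset\fg. \]
\end{defi}

\begin{rem}
For $n=2$, the spans of $\{x_1^k\,\partial/\partial x_2:0\leq k\leq m\}$ form an infinite
strictly increasing chain of abelian Lie algebras. For $m\geq d$ they all have the same
envelope, $\{h\,\partial/\partial x_2:\partial h/\partial x_2=0\}$.
\end{rem}

\begin{lem}
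\label{lem:env}
Let $\fg$ be a Lie subalgebra of $\fX$.
\begin{enumerate}
\item[(a)] If $g\in\Diff$ and $g_*\fg\subset\tilde\fg$, then $g_*\tilde\fg\subset\tilde\fg$.
\item[(b)] $\tilde\fg$ is a Lie algebra.
\item[(c)] If $\fg$ is solvable, so is $\tilde\fg$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\in\Diff$ and $X\in\fX$. We have $g_*Y=(Dg\cdot Y)\circ g^{-1}$ and
$[X,Y]_i=X(Y_i)-Y(X_i)$. By the chain rule and the Leibniz rule, there are $N\times N$ matrices
$M_g$ and $M_X$ over $K$, independent of $Y$, such that
\[ \jet(g_*Y)=M_g\big((\jet Y)\circ g^{-1}\big),\qquad \jet[X,Y]=X(\jet Y)+M_X\jet Y, \]
where $X$ acts on $K^N$ coordinatewise. Take $Y\in\tilde\fg$ and write
$\jet Y=\sum_ah_a\jet Y^a$ with $h_a\in K$ and $Y^a\in\fg$. Substituting, we get
\begin{align*}
\jet(g_*Y)&=\sum_a(h_a\circ g^{-1})\jet(g_*Y^a),\\
\jet[X,Y]&=\sum_aX(h_a)\jet Y^a+\sum_ah_a\jet[X,Y^a].
\end{align*}
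The first identity proves (a). The second shows that $[X,\fg]\subset\tilde\fg$ implies
$[X,\tilde\fg]\subset\tilde\fg$. Applying this to $X\in\fg$ gives
$[\fg,\tilde\fg]\subset\tilde\fg$. So it also applies to every $X\in\tilde\fg$, and (b)
follows.

Define $\delta_0(Y^1)=Y^1$, and let $\delta_{k+1}$ be the bracket of two copies of $\delta_k$
in disjoint sets of variables. The $d$-th derived algebra of a Lie algebra is spanned by the
values of $\delta_d$. Each variable of $\delta_d$ occurs once and sits inside $d$ brackets, so
it is differentiated at most $d$ times. Hence
\[ \delta_d(Y^1,\ldots,Y^{2^d})=\Delta(\jet Y^1,\ldots,\jet Y^{2^d}) \]
for a $K$-multilinear map $\Delta$. If $\fg$ is solvable, then $\delta_d$ vanishes on $\fg$ by
Lemma~\ref{lem:length}. By multilinearity $\Delta$ vanishes when all its arguments are in
$\cJ(\fg)$, so $\delta_d$ vanishes on $\tilde\fg$. This proves (c).
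\end{proof}

\subsection{Persistence of non-solvability}
The next proposition is the main step of the proof.

\begin{pro}
\label{pro:key}
Let $S\subset\Diffone$ be finite and symmetric. If $\langle S'\rangle$ is solvable, then so is
$\langle S\rangle$.
\end{pro}

\begin{proof}
Put $\fg_i=\fg(T_i(S))$. The subspaces $\cJ(\fg_i)$ of $K^N$ increase with $i$, so
$\cJ(\fg_i)=\cJ(\fg_{i+1})$ for some $i\leq N$. For $s\in S$, Equation~\eqref{equ:conj} gives
$s_*\fg_i\subset\fg_{i+1}\subset\tilde\fg_i$. By Lemma~\ref{lem:env}(a), $\tilde\fg_i$ is
invariant under $\langle S\rangle$. Since it contains $\log T_0(S)$, it contains $\log T$,
where $T=\bigcup_{k\geq0}T_k(S)$.

On the other hand $T_i(S)\subset S'$, so $\fg_i$ is solvable by Lemma~\ref{lem:log}. Thus
$\tilde\fg_i$ is a solvable Lie algebra by Lemma~\ref{lem:env}, and so is its subalgebra
$\fg(T)$. By Lemma~\ref{lem:log} again, $\langle T\rangle=\langle S\rangle^{(1)}$ is solvable.
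\end{proof}

\begin{cor}
\label{cor:uni}
A non-solvable unipotent subgroup $G$ of $\Diff$ has property (R).
\end{cor}

\begin{proof}
The group $j^1G$ is solvable by Kolchin's theorem, so $G\cap\Diffone$ is non-solvable. A
non-trivial element of its $d$-th derived group is built from finitely many elements. Hence
there is a finite symmetric set $S\subset G\cap\Diffone$ with
$\langle S\rangle^{(d)}\neq\{\Id\}$. The group $\langle S\rangle$ is non-solvable by
Lemmas~\ref{lem:log} and \ref{lem:length}. By Proposition~\ref{pro:key} no $\langle S_k\rangle$
is solvable, and Corollary~\ref{cor:crit} applies.
\end{proof}

\section{Linear parts}
\label{sec:lin}
We now treat Conditions (2)--(5) with the same sets $S_k$, and then prove
Theorem~\ref{teo:orb}.

\subsection{Groups with a non-solvable identity component}
\label{sec:comp}
Suppose that the matrices in $j^1G$ are block upper triangular for a fixed partition into
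blocks; a single block is allowed. We denote by $\pi(g)$ the block diagonal part of $D_0g$. The
map $\pi:G\to\GL(n,\C)$ is a morphism of groups and $\|\pi(g)-\Id\|\leq\|D_0g-\Id\|$.

\begin{pro}
\label{pro:lin}
If $L=\overline{\pi(G)}_0$ is non-solvable, then $G$ has property (R).
\end{pro}

\begin{proof}
The real Lie algebra $\fl$ of $L$ is non-solvable, so it has a simple non-abelian quotient
$\fs$. We have $\dim\fs\leq2n^2<N$. As $L$ is connected, its adjoint action induces a
representation $\rho$ on $\fs$. For $A\in L$ near $\Id$, let $\lambda(A)\in\fs$ be the class of
$\log A\in\fl$, so that $\rho(A)=\exp(\ad\lambda(A))$. Choose $0<\epsilon\leq\epsilon_0$ so
small that $\lambda$ is defined on $\Omega=\{A\in L:\|A-\Id\|\leq2\epsilon\}$ and
$\ad\lambda(A)=\log\rho(A)$ on $\Omega$, both logarithms being given by the usual series. Then
$\ad\lambda(A)$ is a polynomial in $\rho(A)$ for $A\in\Omega$. Moreover
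\begin{equation}
\label{equ:equiv}
\lambda(BAB^{-1})=\rho(B)\lambda(A)\qquad\text{if }B\in L\text{ and }A,\,BAB^{-1}\in\Omega.
\end{equation}
We abbreviate $\rho(\pi(g))$ and $\lambda(\pi(g))$ to $\rho(g)$ and $\lambda(g)$.

Since $L$ is open in $\overline{\pi(G)}$, the group $\pi(G)\cap L$ is dense in $L$. Take small
elements of $\fl$ that project to a basis of $\fs$, and approximate their exponentials. We
obtain a finite symmetric set $S\subset\pi^{-1}(L)$ such that $\lambda(S)$ spans $\fs$ and
$\|\pi(s)-\Id\|<\epsilon$ for $s\in S$. The change of coordinates given by the block scalar
matrix $\mathrm{diag}(t\,\Id,t^2\,\Id,\ldots)$ leaves $\pi$ unchanged and multiplies the blocks
above the diagonal by positive powers of $t$. Taking $t>0$ small, we can suppose
$\|D_0s-\Id\|<\epsilon$ for $s\in S$. Proposition~\ref{pro:est} then gives
$\pi(S_k)\subset\Omega$ for all $k$.

By Corollary~\ref{cor:crit}, it suffices to show that $\lambda(S_k)$ spans $\fs$ for every $k$.
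Assume this for some $k$, and let $E_i$ be the span of $\lambda(T_i(S_k))$ for $0\leq i\leq N$.
These subspaces of $\fs$ increase, so $E_i=E_{i+1}$ for some $i<N$. By \eqref{equ:conj} and
\eqref{equ:equiv}, $E_i$ is invariant under $\rho(s)$, and hence under $\ad\lambda(s)$, for all
$s\in S_k$. Therefore $E_i$ is an ideal of $\fs$. If it were zero, we would have
$\rho([s,t])=\Id$ for all $s,t\in S_k$. The operators $\ad\lambda(s)$ would then commute and
$\fs\simeq\ad\fs$ would be abelian. Thus $E_i=\fs$, and $\lambda(S_{k+1})$ spans $\fs$.
\end{proof}

\subsection{Groups with no hyperbolic elements}
\label{sec:nohyp}
Here the block diagonal part can be made relatively compact.

\begin{cor}
\label{cor:nohyp}
A non-virtually solvable subgroup $G$ of $\Diff$ with no hyperbolic elements has property (R).
\end{cor}

\begin{proof}
Choose coordinates in which $j^1G$ is block upper triangular and acts irreducibly on each
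diagonal block. Let $H\subset\GL(m,\C)$ be the group induced on one block. By Burnside's
theorem $H$ contains a basis $A_1,\ldots,A_{m^2}$ of the space of $m\times m$ matrices. The
linear forms $A\mapsto\mathrm{tr}(AA_i)$ are coordinates on this space. They are bounded by $m$
on $H$, because all eigenvalues of elements of $H$ have modulus $1$. It follows that
$\overline{\pi(G)}$ is a compact Lie group, so it has finitely many components.

If $\overline{\pi(G)}_0$ is non-solvable, we apply Proposition~\ref{pro:lin}. Otherwise
$\pi(G)$ is virtually solvable. Then the unipotent group $\ker\pi$ is non-solvable, and we apply
Corollary~\ref{cor:uni}.
\end{proof}

\subsection{Irreducible groups}
\label{sec:irr}
The last two conditions are special cases of the third.

\begin{lem}
\label{lem:irr}
In Theorem~\ref{teo:rec} we have $(4)\Rightarrow(5)\Rightarrow(3)$.
\end{lem}

\begin{proof}
Put $H=j^1G$. Under (4) the image of $\overline H_0$ in $\mathrm{PGL}(n,\C)$ is connected and
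non-trivial, so (5) holds.

Assume (5) and let $M$ be the closure of $\C^*H$ in $\GL(n,\C)$. The group $M/\C^*$ is
non-discrete, so $M_0\neq\C^*\Id$. Suppose that $M_0$ is solvable. By Lie's theorem it has
non-zero common eigenspaces. They are proper subspaces, there are finitely many of them, and
$H$ permutes them since it normalizes $M_0$. This makes $H$ virtually reducible, a
contradiction. Hence the connected group $M_0^{(1)}$ is non-solvable. Every commutator of
elements of $M$ is a limit of commutators of elements of $H$, so
$M_0^{(1)}\subset\overline H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:rec}]
Cases (1) and (2) are Corollaries~\ref{cor:uni} and \ref{cor:nohyp}. Case (3) is
Proposition~\ref{pro:lin} with a single block. Cases (4) and (5) follow by
Lemma~\ref{lem:irr}.
\end{proof}

\subsection{Groups containing hyperbolic elements}
\label{sec:hyp}
This section is needed only for Theorem~\ref{teo:orb}. We follow the strategy of
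\cite{RR,Rib}, using an invariant cone instead of the stable manifold theorem.

Given $A\in\GL(n,\C)$ we write $\C^n=V^s\oplus V^{cu}$, where $V^s$ and $V^{cu}$ are the sums of
the generalized eigenspaces of $A$ for the eigenvalues of modulus $<1$ and $\geq1$
respectively.

\begin{pro}
\label{pro:hyp}
Let $\cP$ represent a subgroup $G$ of $\Diff$ and let $A\in j^1G$ have $V^s\neq0$. Suppose that
for each $v\in V^s\setminus\{0\}$ there is $B\in j^1G$ with $Bv\notin V^s\cup V^{cu}$. Then
$\cP$ has a recurrent point.
\end{pro}

\begin{proof}
Choose $a\in(0,1)$ and norms on $V^s$ and $V^{cu}$ such that $\|A|_{V^s}\|<a$ and
$\|A^{-1}|_{V^{cu}}\|<1/a$. For $z=(x,y)\in V^s\oplus V^{cu}$ we put $|z|=\max(|x|,|y|)$. Let
$C=\{|y|\leq|x|\}$ and $C_r=\{z\in C:|z|\leq r\}$. Take $\phi\in\cP$ fixing $0$ with
$D_0\phi=A$. If $z\in C$ is small, then $\phi^{-1}(z)=(x',y')$ satisfies
$|y'|\leq|z|/a\leq|x'|$. So there are $r>0$ and $b>1$ such that $\phi$ and $\phi^{-1}$ are
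defined on $C_r$ and
\begin{equation}
\label{equ:cone}
\phi^{-1}(z)\in C,\qquad |z|/a\leq|\phi^{-1}(z)|\leq b|z|\qquad\text{for }z\in C_r.
\end{equation}
Consider the compact sets
\[ W=\{z:\phi^m(z)\in C_r\text{ for all }m\geq0\},\qquad F=\{z\in W:|z|\geq r/b\}. \]
We have $\phi(W)\subset W$, and $|\phi(z)|\leq a|z|$ on $W$ by \eqref{equ:cone}. We make two
observations about a sequence $z_k\to0$ in $C_r\setminus\{0\}$.

(i) \emph{If $z_k\in W$ for all $k$ and $z_k/|z_k|\to v$, then $v\in V^s$.} Indeed
$A^mv=\lim_k\phi^m(z_k)/|z_k|$ lies in $C$ for all $m\geq0$. Writing $v=(x,y)$, we get
$a^m|y|\leq|A^my|\leq|A^mx|=o(a^m)$, so $y=0$.

(ii) \emph{There are $m_k\geq0$ such that a subsequence of $u_k=\phi^{-m_k}(z_k)$ converges to
a point of $F$.} Let $m_k$ be the least $m\geq0$ with $|\phi^{-m}(z_k)|\geq r/b$. By
\eqref{equ:cone} it exists, it tends to $\infty$, and $\phi^m(u_k)\in C_r$ for
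$0\leq m\leq m_k$. Hence $(u_k)$ has limit points and they all lie in $F$. In particular
$F\neq\emptyset$.

For $q\in F$, let $\tau(q)$ be the compact set of points of $F$ that are accumulation points of
the orbit of $q$. We claim that it is non-empty. The points $\phi^k(q)$ tend to $0$, and by (i)
a subsequence of $\phi^k(q)/|\phi^k(q)|$ converges to some $v\in V^s\setminus\{0\}$. Take
$B\in j^1G$ such that $Bv=(x,y)$ has $x\neq0$ and $y\neq0$. Replacing $B$ with $A^{-m}B$ for
large $m$, we can suppose $0<|y|<|x|$. Let $\psi\in\cP$ fix $0$ with $D_0\psi=B$. Along the
subsequence, the points $z_k=\psi(\phi^k(q))$ tend to $0$ in the direction of $Bv$. So they
eventually lie in $C_r$ and, by (i), outside $W$. The points $u_k$ given by (ii) belong to the
orbit of $q$, and they are outside $W$ because $\phi(W)\subset W$. Their limit in $F\subset W$
is different from all of them, so it belongs to $\tau(q)$.

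The accumulation points of an orbit form a closed $\cP$-invariant set. Hence $q'\in\tau(q)$
implies $\tau(q')\subset\tau(q)$. By compactness a chain of sets $\tau(q)$ has a common point
$q'$, and $\tau(q')$ is a lower bound for the chain. Zorn's lemma provides a minimal set
$\tau(q)$. Each of its points $q'$ satisfies $q'\in\tau(q)=\tau(q')$, so it is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:orb}]
Let $G$ be non-virtually solvable. If $G\cap\Diffone$ is non-solvable, we apply
Theorem~\ref{teo:rec}(1) to it. Otherwise $j^1G$ is non-virtually solvable, and by (A) it has
a non-solvable subgroup $H$ with connected Zariski closure. The Zariski closures of the groups
$H^{(k)}$ are connected and decrease, so they stabilize. Thus for large $k$ the group
$J=H^{(k)}$ has a connected Zariski closure $Z$ with $Z=Z^{(1)}\neq\{\Id\}$. By (A), $J$ is
non-virtually solvable.

If all eigenvalues of elements of $J$ have modulus $1$, we apply Theorem~\ref{teo:rec}(2) to
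$\{g\in G:D_0g\in J\}$. If not, some $A\in J$ has $V^s\neq0$, and it remains to check the
hypothesis of Proposition~\ref{pro:hyp}. Suppose that $Jv\subset V^s\cup V^{cu}$ for some
$v\in V^s\setminus\{0\}$. Then $Zv\subset V^s\cup V^{cu}$. As $Z$ is irreducible and
$v\notin V^{cu}$, we get $Zv\subset V^s$. So the span $U$ of $Zv$ is a non-zero $Z$-invariant
subspace of $V^s$, and $|\det A|_U|<1$. But $Z=Z^{(1)}$ forces $\det A|_U=1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126,
Springer, 1991.

\bibitem{BG1} E. Breuillard and T. Gelander, On dense free subgroups of Lie groups,
\emph{J. Algebra} 261 (2003), 448--467.

\bibitem{BG2} E. Breuillard and T. Gelander, A topological Tits alternative,
\emph{Ann. of Math.} 166 (2007), 427--474.

\bibitem{EMO} A. Eskin, S. Mozes and H. Oh, On uniform exponential growth for linear groups,
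\emph{Invent. Math.} 160 (2005), 1--30.

\bibitem{Ghys} \'E. Ghys, Sur les groupes engendr\'es par des diff\'eomorphismes proches de
l'identit\'e, \emph{Bol. Soc. Brasil. Mat.} 24 (1993), 137--178.

\bibitem{KS} A. Kumpera and D. Spencer, \emph{Lie equations. Vol. I: General theory},
Ann. of Math. Studies 73, Princeton University Press, 1972.

\bibitem{Kur} M. Kuranishi, On everywhere dense imbedding of free groups in Lie groups,
\emph{Nagoya Math. J.} 2 (1951), 63--71.

\bibitem{LR} F. Loray and J. C. Rebelo, Minimal, rigid foliations by curves on
$\mathbb{CP}^n$, \emph{J. Eur. Math. Soc.} 5 (2003), 147--201.

\bibitem{MP} Ie. O. Makedonskyi and A. P. Petravchuk, On nilpotent and solvable Lie algebras of
derivations, \emph{J. Algebra} 401 (2014), 245--257. arXiv:1305.1174.

\bibitem{MR} M. Martelo and J. Rib\'on, Derived length of solvable groups of local
diffeomorphisms, \emph{Math. Ann.} 358 (2014), 701--728. arXiv:1108.5779.

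\bibitem{Nakai} I. Nakai, Separatrices for non solvable dynamics on $\C,0$,
\emph{Ann. Inst. Fourier} 44 (1994), 569--599.

\bibitem{RR} J. C. Rebelo and H. Reis, Discrete orbits, recurrence and solvable subgroups of
$\mathrm{Diff}(\C^2,0)$, \emph{J. Geom. Anal.} 27 (2017), 1--55. arXiv:1406.0461.

\bibitem{Rib} J. Rib\'on, Recurrent orbits of subgroups of local complex analytic
diffeomorphisms, \emph{Math. Z.} 285 (2017). arXiv:1509.01153.

\bibitem{Rib26} J. Rib\'on, Stability of closed leaves holomorphic foliations via torsion
behavior of groups of germs, preprint, 2026. arXiv:2609.16234.

\bibitem{Sh} A. A. Shcherbakov, Density of the orbit of a pseudogroup of conformal mappings and
generalization of the Khudai-Verenov theorem, \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.}
(1982), no. 4, 10--15.

\bibitem{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972), 250--270.

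\bibitem{Var} V. S. Varadarajan, \emph{Lie groups, Lie algebras, and their representations},
Graduate Texts in Math. 102, Springer, 1984.

\bibitem{Weh} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\end{thebibliography}

\end{document}
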